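\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ct}{\widetilde{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\af}{\mathbf{a}}
\newcommand{\gf}{\mathbf{g}}
\newcommand{\lr}{\leq_{LR}}
\DeclareMathOperator{\TL}{TL}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Root patterns and Kazhdan--Lusztig cells}
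\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the two-sided Kazhdan--Lusztig preorder of an arbitrary Coxeter group, with arbitrary positive weights, is monotone under pattern containment in the sense of Billey, Braden, and Postnikov. We also prove a bound in the opposite direction for each reflection subgroup. Together these extend the chain and antichain inequalities behind Greene's theorem to all Coxeter groups, and they bound Lusztig's $\af$-function without computing Kazhdan--Lusztig polynomials in the ambient group. For finite Coxeter groups with equal parameters, the method gives an exact non-recursive description of the two-sided cells.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Graham's generalized Temperley--Lieb algebra~\cite{Graham} is a quotient of the Hecke algebra of a Coxeter group $W$, with a basis indexed by the fully commutative elements. One reason to study it is that parts of Kazhdan--Lusztig theory can be read off in the quotient without recursion. This is the point of view of Green's work on Jones-type traces~\cite{Green} and of Ernst's diagram calculus in type $\Ct$~\cite{ErnstI,ErnstII}. It is natural to ask what can be said, in the same spirit, about elements that are not fully commutative and about arbitrary Coxeter graphs.

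In type $A$ the answer involves patterns. The fully commutative permutations are those that avoid $321$. By Greene's theorem~\cite{Greene}, the two-sided cell of any permutation is determined by its unions of decreasing subsequences, or equally by its unions of increasing subsequences. Shi~\cite{ShiBook} and Lusztig~\cite{LusztigA} obtained a similar description in type $\widetilde{A}$. Billey and Postnikov~\cite{BP} defined patterns for root systems, and Billey and Braden~\cite{BB} used them to bound Kazhdan--Lusztig polynomials. For cells in a general Coxeter group, however, the standard tool has been the monotonicity of the preorder under passage to a \emph{factor} of a reduced expression. The conjectures of Belolipetsky and Gunnells~\cite{BG}, for instance, are phrased in terms of factors. A pattern need not occur as a factor, even in type $A$~\cite{Tenner}.

The goal of this paper is to show that patterns control cells in every Coxeter group. Our main result (Theorem~\ref{thm:lower}) states that
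\[
w \text{ contains the pattern } u \quad\Longrightarrow\quad w\lr u .
\]
It holds for all positive weight functions and does not assume Lusztig's conjectures P1--P15. Theorem~\ref{thm:upper} is a companion bound in the other direction, which plays the role of a covering by increasing subsequences. As far as we know, neither statement has appeared in this generality.

The proofs are short. In Section~\ref{sec:leading}, we observe that a set closed under $\lr$ is exactly the set of leading terms, for the Bruhat order, of an ideal in the \emph{group algebra} of $W$. In the group algebra a parabolic subgroup can be conjugated to any position at no cost, which is not true in the Hecke algebra. For symmetric groups, the use of cells to obtain bases of permutations for quotients of the group algebra is due to Raghavan, Samuel, and Subrahmanyam~\cite{RSS}; we run that idea in reverse. The two inequalities are proved in Section~\ref{sec:inequalities}. In Section~\ref{sec:applications}, we apply them to the $\af$-function, to involutions, to Temperley--Lieb type quotients, and to type $\Ct$.

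These results fall short of a full analogue of Greene's theorem. We do not prove that the lower bound for the $\af$-function is always attained in an infinite Coxeter group. That question is stated in Section~\ref{sec:closing}.

\section{Preliminaries}

\subsection{Coxeter groups and reflection subgroups}

Let $(W,S)$ be a Coxeter system with $S$ finite, length function $\ell$, Bruhat order $\leq$, and set of reflections $T$. The \emph{inversion set} of $w\in W$ is
\[
N(w)=\{t\in T:\ell(tw)<\ell(w)\}.
\]
For $I\subseteq S$, let $W_I$ be the subgroup generated by $I$. If $W_I$ is finite, we write $w_I$ for its longest element. A \emph{parabolic subgroup} is any conjugate of some $W_I$, and a \emph{reflection subgroup} is any subgroup generated by a subset of $T$.

We need the following results of Dyer~\cite{Dyer1,Dyer2}.

\begin{proposition}\label{prop:dyer}
Let $W'$ be a reflection subgroup, and put $S'=\{t\in T: N(t)\cap W'=\{t\}\}$.
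\begin{enumerate}
\item The pair $(W',S')$ is a Coxeter system whose set of reflections is $T\cap W'$.
\item Each coset $W'w$ contains a unique element $x$ with $N(x)\cap W'=\emptyset$.
\item For such an $x$ and any $u\in W'$, we have $N(ux)\cap W'=N'(u)$, where $N'$ denotes the inversion set in $(W',S')$. \qed
\end{enumerate}
\end{proposition}

We write $\leq'$ for the Bruhat order of $(W',S')$. The next lemma is also contained in~\cite{Dyer2}, but we include the argument because everything else depends on it.

\begin{lemma}\label{lem:order}
Let $x$ be as in Proposition~\ref{prop:dyer}. If $y<'u$ in $W'$, then $yx<ux$ in $W$.
\end{lemma}

\begin{proof}
By the definition of the Bruhat order, it is enough to treat the case $y=tu$ with $t\in N'(u)$. Then $t\in N(ux)$ by Proposition~\ref{prop:dyer}(3), and so $tux<ux$.
\end{proof}

\subsection{Patterns}

The following definition extends the pattern map of~\cite{BB,BP} in the evident way.

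\begin{definition}\label{def:pattern}
Let $W'$ be a reflection subgroup, and write $w=ux$ with $u\in W'$ and $N(x)\cap W'=\emptyset$. We call $u$ the \emph{flattening} of $w$ to $W'$. It is the unique element of $W'$ satisfying $N'(u)=N(w)\cap W'$.
\end{definition}

Suppose that $W'=gW_Ig^{-1}$ is parabolic. We may take $g$ to be of minimal length in $gW_I$. Then $g$ sends the positive roots of $W_I$ to positive roots, so that $S'=gIg^{-1}$. Thus conjugation by $g$ is an isomorphism of Coxeter systems from $(W_I,I)$ to $(W',S')$.

\begin{definition}\label{def:contains}
Let $I\subseteq S$ and $u\in W_I$. We say that $w\in W$ \emph{contains the pattern} $u$ (of type $I$) if there is an element $g$, of minimal length in $gW_I$, such that the flattening of $w$ to $gW_Ig^{-1}$ is $gug^{-1}$.
\end{definition}

\begin{example}\label{ex:patterns}
\leavevmode
\begin{enumerate}
\item If $W$ is a symmetric group and $W_I$ is irreducible, this is classical pattern containment. If $W_I$ is reducible, it asks for several patterns on disjoint sets of entries, and these sets may be interlaced in any way.
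\item If $W_I$ is finite, then $w$ contains the pattern $w_I$ if and only if all the reflections of some conjugate of $W_I$ lie in $N(w)$.
\item If $w=w_1w_Iw_2$ with lengths adding, then $w$ contains the pattern $w_I$, as one sees by taking $g=w_1$. In particular, an element that is not fully commutative~\cite{Stembridge} contains the pattern $w_{\{s,t\}}$ for some noncommuting $s,t\in S$.
\end{enumerate}
\end{example}

\subsection{Hecke algebras and cells}\label{subsec:cells}

We follow~\cite{Lusztig}. Let $L$ be a positive integer weight function on $W$. The Hecke algebra $\HH$ is the $\Z[v,v^{-1}]$-algebra with basis $\{T_w:w\in W\}$ in which $T_xT_y=T_{xy}$ when lengths add, and
\[
(T_s-v^{L(s)})(T_s+v^{-L(s)})=0 \qquad (s\in S).
\]
Its Kazhdan--Lusztig basis has the form
\[
C_w=T_w+\sum_{y<w}p_{y,w}T_y,\qquad p_{y,w}\in v^{-1}\Z[v^{-1}].
\]
We write $z\lr w$ for the preorder generated by requiring that $z\lr w$ whenever $C_z$ occurs in $hC_wh'$ for some $h,h'\in\HH$. Its equivalence classes are the \emph{two-sided cells}.

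A subset $X\subseteq W$ will be called \emph{closed} if $w\in X$ and $z\lr w$ imply $z\in X$. Equivalently, $\{C_w:w\in X\}$ spans a two-sided ideal $\HH_X$ of $\HH$.

Lusztig's function $\af$ assigns to $z\in W$ the largest degree in $v$ of the coefficient of $C_z$ in a product $C_xC_y$. \emph{Whenever we mention $\af$, we assume that $L=\ell$.} In this case $\af$ is bounded by a theorem of Chen and Hu~\cite{ChenHu}, and the structure constants are positive by a theorem of Elias and Williamson~\cite{EW}. Hence Lusztig's properties P1--P15 hold~\cite[Chapter~15]{Lusztig}. We use only two of them.
\begin{enumerate}
\item[(P4)] If $z\lr w$, then $\af(z)\geq\af(w)$.
\item[(P12)] If $u\in W_I$, then $\af(u)$ is the same whether it is computed in $W_I$ or in $W$.
\end{enumerate}
We also recall that $\af(w_I)=\ell(w_I)$ when $W_I$ is finite.

\section{Cells and leading terms}\label{sec:leading}

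\subsection{Passing to the group algebra}

The assignment $v\mapsto 1$, $T_w\mapsto w$ defines a surjective ring homomorphism $\HH\to\Z W$. Let $c_w$ be the image of $C_w$. Then
\begin{equation}\label{eq:triangular}
c_w\in w+\spn\{y:y<w\}.
\end{equation}
Lower Bruhat intervals are finite, so the $c_w$ form a basis of $\CC W$, and
\begin{equation}\label{eq:inverse}
w\in c_w+\spn\{c_y:y<w\}.
\end{equation}
If $X$ is closed, then $\II_X=\spn_{\CC}\{c_w:w\in X\}$ is a two-sided ideal of $\CC W$.

\begin{definition}
An element of $\CC W$ has \emph{leading term} $w$ if it lies in $w+\spn\{y:y<w\}$.
\end{definition}

\begin{lemma}\label{lem:leading}
Let $X\subseteq W$ be closed. Then $w\in X$ if and only if some element of $\II_X$ has leading term $w$.
\end{lemma}

\begin{proof}
If $w\in X$, then $c_w$ is such an element by~\eqref{eq:triangular}. Conversely, suppose that $f\in\II_X$ has leading term $w$. By~\eqref{eq:inverse}, the coefficient of $c_w$ in $f$ is $1$. Since $\II_X$ is spanned by the basis elements indexed by $X$, we must have $w\in X$.
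\end{proof}

\subsection{Finite Coxeter groups}\label{subsec:finite}

In this subsection, $W$ is finite and $L=\ell$. For $E\in\Irr(W)$, define
\[
\af(E)=\max\{\af(z): c_z \text{ acts nontrivially on } E\}.
\]
This number can be found without the Kazhdan--Lusztig basis. It is the invariant that Lusztig attaches to $E\otimes\sgn$ by means of its generic degree~\cite[Chapter~20]{Lusztig}. For example, the sign representation has value $0$ and the trivial representation has value $\ell(w_S)$.

Since $\CC W$ is semisimple, each $E$ occurs in the subquotient bimodule of exactly one two-sided cell, and we say that $E$ \emph{belongs} to that cell. Up to tensoring with $\sgn$, the resulting partition of $\Irr(W)$ is Lusztig's partition into families. The order induced on the families by $\lr$ has an elementary description, due to Geck~\cite{Geck}.

\begin{theorem}\label{thm:finite}
Let $W$ be finite, and let $w\in W$.
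\begin{enumerate}
\item Let $X$ be closed, and let $M$ be the direct sum of the irreducible representations belonging to the cells outside $X$. Then $w\in X$ if and only if $w$ acts on $M$ as a linear combination of the elements $y<w$.
\item We have $\af(w)\geq k$ if and only if $w$ acts on $\bigoplus_{\af(E)<k}E$ as a linear combination of the elements $y<w$.
\end{enumerate}
\end{theorem}

\begin{proof}
The bimodule $\CC W/\II_X$ is filtered by the bimodules of the cells outside $X$. Its simple modules, as an algebra, are therefore the summands of $M$. By semisimplicity, $\II_X$ is the annihilator of $M$, and (1) follows from Lemma~\ref{lem:leading}.

For (2), the set $X=\{z:\af(z)\geq k\}$ is closed by (P4). By definition, $\II_X$ annihilates $E$ exactly when $\af(E)<k$. By semisimplicity again, $\II_X$ is the annihilator of $\bigoplus_{\af(E)<k}E$, and Lemma~\ref{lem:leading} applies.
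\end{proof}

Thus the two-sided cell of $w$ is determined by rank computations on the matrices of the elements $y\leq w$ in the irreducible representations of $W$.

\section{The two pattern inequalities}\label{sec:inequalities}

We return to an arbitrary Coxeter system with an arbitrary positive weight function.

\subsection{The lower bound}

\begin{theorem}\label{thm:lower}
Let $I\subseteq S$ and $u\in W_I$. If $w\in W$ contains the pattern $u$, then $w\lr u$.
\end{theorem}

\begin{proof}
Let $g$ be as in Definition~\ref{def:contains}, and put $W'=gW_Ig^{-1}$. Then $w=gug^{-1}x$, where $N(x)\cap W'=\emptyset$. The set $X=\{z\in W:z\lr u\}$ is closed and contains $u$. Hence the ideal $\II_X$ contains
\[
f=g\,c_u\,g^{-1}x=w+\sum_{y<u}p_{y,u}(1)\,gyg^{-1}x .
\]
Every $y<u$ lies in $W_I$. Since conjugation by $g$ is an isomorphism from $(W_I,I)$ to $(W',S')$, we have $gyg^{-1}<'gug^{-1}$. Lemma~\ref{lem:order} now gives $gyg^{-1}x<w$. Therefore $f$ has leading term $w$, and $w\in X$ by Lemma~\ref{lem:leading}.
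\end{proof}

\begin{remark}\label{rem:general}
\leavevmode
\begin{enumerate}
\item The subgroup $W_I$ need not be finite.
\item The proof uses only that $\{C_w\}$ is unitriangular with respect to $\{T_w\}$ for the Bruhat order. The theorem therefore holds for the two-sided preorder of any basis of $\HH$ with this property. In particular, it holds for the $p$-cell preorder~\cite{Jensen} of a crystallographic Coxeter group, for every prime $p$.
\item The product $g\cdot u\cdot g^{-1}x$ is usually far from reduced. The element $T_gC_uT_{g^{-1}x}$ of $\HH$ can then involve terms longer than $w$. These terms disappear at $v=1$, and this is why we pass to the group algebra.
\end{enumerate}
\end{remark}

\subsection{The upper bound}

Let $W'$ be any reflection subgroup. The weight function $L$ assigns to each reflection the weight of a conjugate element of $S$, and this defines a weight function on $(W',S')$. Let $c'_z\in\CC W'$ and $\lr'$ be the corresponding basis and preorder. (Their definitions do not require $S'$ to be finite.) For $u\in W'$, put
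\[
M'_u=\CC W'/\spn\{c'_z: u\not\lr' z\}.
\]
The set $\{z:u\not\lr' z\}$ is closed, so $M'_u$ is a $W'$-module. It is filtered by the cell modules of $W'$ that lie weakly above $u$.

\begin{theorem}\label{thm:upper}
Let $u$ be the flattening of $w$ to a reflection subgroup $W'$. Then $c_w$ acts nontrivially on $\Ind_{W'}^{W}M'_u$. Consequently, $w$ lies outside every closed set $X$ such that $\II_X$ annihilates this module.
\end{theorem}

\begin{proof}
Write $w=ux$ with $N(x)\cap W'=\emptyset$. Let $\phi:\CC W'\to\CC$ be the linear map giving the coefficient of $c'_u$. It factors through $M'_u$. By~\eqref{eq:inverse} applied to $W'$, we have $\phi(u)=1$, and $\phi(z)=0$ for $z\in W'$ unless $u\leq' z$.

The module $\CC W\otimes_{\CC W'}M'_u$ is a direct sum of subspaces indexed by $W/W'$. Extend $\phi$ from the summand $1\otimes M'_u$ to a linear map $\widetilde\phi$ that vanishes on the other summands. Let $m$ be the image of $1$ in $M'_u$, and define
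\[
F(h)=\widetilde\phi\bigl(h\cdot(x^{-1}\otimes m)\bigr)\qquad(h\in\CC W).
\]
For $y\in W$, we have $F(y)=0$ unless $y=zx$ with $z\in W'$, in which case $F(y)=\phi(z)$. If $F(y)\neq0$, then $u\leq' z$, and so $w\leq y$ by Lemma~\ref{lem:order}. Hence $F$ vanishes on every $y<w$, while $F(w)=1$. By~\eqref{eq:triangular}, we get $F(c_w)=1$, and thus $c_w$ does not annihilate $x^{-1}\otimes m$.
\end{proof}

\begin{corollary}\label{cor:sign}
If no reflection of $W'$ is an inversion of $w$, then $c_w$ acts nontrivially on $\Ind_{W'}^W\sgn$. If, in addition, $W$ is finite and $L=\ell$, then
\[
\af(w)\leq\max\{\af(E): E \text{ is a constituent of } \Ind_{W'}^W\sgn\}.
\]
\end{corollary}

\begin{proof}
In this case $u=1$. The elements $c'_z$ with $z\neq1$ span the ideal generated by the $c'_s=s+1$ for $s\in S'$, so $M'_1=\sgn$. The first claim is now Theorem~\ref{thm:upper}. The second follows from semisimplicity and the definition of $\af(E)$.
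\end{proof}

\begin{example}
Let $W$ be a symmetric group. The hypothesis of Theorem~\ref{thm:lower} with $u=w_I$ is that $w$ is a union of decreasing subsequences of given sizes. The hypothesis of Corollary~\ref{cor:sign} is that $w$ is a union of increasing subsequences of given sizes. The conclusions are the two dominance inequalities for the Robinson--Schensted shape of $w$ that come from Greene's theorem.
\end{example}

\section{Applications}\label{sec:applications}

\subsection{Lusztig's $\af$-function}

For $w\in W$, define
\[
\gf(w)=\max\{\af(u): W_I \text{ is finite},\ u\in W_I,\ w \text{ contains the pattern } u\}.
\]
By (P12) and Theorem~\ref{thm:finite}, this number is determined by $N(w)$ and the representations of the finite groups $W_I$. No Kazhdan--Lusztig polynomials are needed.

\begin{corollary}\label{cor:a}
If $w$ contains the pattern $u$, then $\af(w)\geq\af(u)$. In particular, $\af(w)\geq\gf(w)$. If $N(w)$ contains all $r$ reflections of a finite parabolic subgroup, then $\af(w)\geq r$.
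\end{corollary}

\begin{proof}
The first two claims follow from Theorem~\ref{thm:lower} and (P4). For the last, use Example~\ref{ex:patterns}(2) and the equality $\af(w_I)=\ell(w_I)$.
\end{proof}

The word ``parabolic'' cannot be omitted. In type $B_2$, the element $sts$ has $\af$-value $1$, although $N(sts)$ contains both reflections of a subgroup of type $A_1\times A_1$. The correct statement for reflection subgroups is as follows.

\begin{corollary}\label{cor:nonparabolic}
Let $W''$ be a reflection subgroup of a finite parabolic subgroup $W'$, and suppose that $T\cap W''\subseteq N(w)$. Then
\[
\af(w)\geq\min\{\af(E): E\in\Irr(W'),\ E^{W''}\neq0\}.
\]
\end{corollary}

\begin{proof}
Let $k$ be the minimum on the right, and let $u$ be the flattening of $w$ to $W'$. Every reflection of $W''$ lies in $N'(u)$, so the flattening of $u$ to $W''$ is the longest element of $W''$. By Lemma~\ref{lem:order}, the element
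\[
\Bigl(\sum_{y\in W''}y\Bigr)u\in\CC W'
\]
has leading term $u$. It annihilates every $E\in\Irr(W')$ with $\af(E)<k$, since such an $E$ has no nonzero $W''$-fixed vector. By Theorem~\ref{thm:finite}(2), the $\af$-value of $u$ in $(W',S')$ is at least $k$. Now conjugate $W'$ to a standard parabolic subgroup and apply (P12) and Corollary~\ref{cor:a}.
\end{proof}

\subsection{Involutions}

By a theorem of Richardson~\cite{Richardson}, each involution of $W$ is conjugate to an element $w_I$ that acts as $-1$ on the span of the roots of $W_I$. The next result says that the cell of $w_I$ is the highest cell meeting this conjugacy class.

\begin{corollary}\label{cor:involutions}
Let $w_I$ be as above, and let $w$ be conjugate to $w_I$. Then $w\lr w_I$ for every positive weight function. In particular, $\af(w)\geq\ell(w_I)$ when $L=\ell$.
\end{corollary}

\begin{proof}
Write $w=gw_Ig^{-1}$. Then $w=w^{-1}$ sends every root of $gW_Ig^{-1}$ to its negative, so every reflection of this subgroup lies in $N(w)$. Thus $w$ contains the pattern $w_I$, and Theorem~\ref{thm:lower} applies.
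\end{proof}

\subsection{Quotients of Temperley--Lieb type}

Graham's theorem~\cite{Graham} states that the images of the $T_w$, for $w$ fully commutative, form a basis of the generalized Temperley--Lieb algebra. Every quotient of $\HH$ by a cell ideal has a basis of the same kind, indexed by a set that is closed under taking patterns.

\begin{corollary}\label{cor:quotients}
Let $X\subseteq W$ be closed.
\begin{enumerate}
\item The images of the $T_w$ with $w\notin X$ form a basis of $\HH/\HH_X$.
\item If $w\notin X$, then no pattern contained in $w$ lies in $X$.
\end{enumerate}
In particular, for each $k$, the set $\{w:\af(w)\leq k\}$ is closed under taking patterns.
\end{corollary}

\begin{proof}
The images of the $C_w$ with $w\notin X$ form a basis of the quotient. For $w\notin X$, the image of $T_w$ is that of $C_w$ plus a combination of the images of the $C_y$ with $y<w$ and $y\notin X$. This proves (1). Part (2) is Theorem~\ref{thm:lower}, and the last claim follows from (P4).
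\end{proof}

When $L=\ell$ and the non-fully commutative elements form a closed set $X$, the quotient $\HH/\HH_X$ is the generalized Temperley--Lieb algebra~\cite[Theorem~2.2.3]{GL}. Part (1) then recovers Graham's basis.

\subsection{Type $\Ct$}

We finish by making the last claim of Corollary~\ref{cor:a} explicit in type $\Ct_n$. Put $m=2n+2$, and realize $W(\Ct_n)$ as the group of bijections $w:\Z\to\Z$ satisfying
\[
w(-i)=-w(i)\quad\text{and}\quad w(i+m)=w(i)+m .
\]
The multiples of $n+1$ are fixed by every such $w$. The other integers fall into $n$ \emph{classes}, where $i$ and $j$ are in the same class if $i\equiv\pm j\pmod m$.

A \emph{chain} of $w$ is a finite set of integers, none divisible by $n+1$, on which $w$ is decreasing. A \emph{chain system} for $w$ consists of chains $P,Q,A_1,\dots,A_r$, any of which may be empty, with the following properties:
\begin{enumerate}
\item $P$ is symmetric about an even multiple of $n+1$, and $Q$ is symmetric about an odd multiple of $n+1$;
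\item each class meets at most one of the chains;
\item a class meets $P$ or $Q$ in at most two points, and meets each $A_i$ in at most one point.
\end{enumerate}

\begin{corollary}\label{cor:typeC}
If $w\in W(\Ct_n)$ has a chain system with $|P|=2p$, $|Q|=2q$, and $|A_i|=k_i$, then
\[
\af(w)\geq p^2+q^2+\sum_{i=1}^r\binom{k_i}{2}.
\]
\end{corollary}

\begin{proof}
Regard a point of the reflection representation as a function $y:\Z\to\R$ with $y(-i)=-y(i)$ and $y(i+m)=y(i)+1$. The reflecting hyperplanes are the nonempty sets given by equations $y(i)=y(j)$, where $i\neq j$ are not divisible by $n+1$. The fundamental alcove consists of the increasing functions.

Let $F$ be the affine subspace of functions that are constant on each chain. Property (1) forces the value on $P$ to be an integer and the value on $Q$ to lie in $\frac12+\Z$. By (2) and (3), the subspace $F$ is nonempty, and the values on the $A_i$ and on the unused classes are free parameters. The stabilizer $W'$ of a generic point of $F$ is therefore a finite parabolic subgroup of type
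\[
B_p\times B_q\times A_{k_1-1}\times\cdots\times A_{k_r-1},
\]
where trivial factors are omitted. Its reflections are those that interchange two points of a single chain. Since $w$ is decreasing on each chain, all of these reflections lie in $N(w^{-1})$. Their number is $p^2+q^2+\sum_i\binom{k_i}{2}$. The result follows from Corollary~\ref{cor:a} and the equality $\af(w)=\af(w^{-1})$.
\end{proof}

\section{Closing remarks}\label{sec:closing}

We have shown that in any Coxeter group, the patterns of an element bound its two-sided cell from one side, and its flattenings to reflection subgroups bound it from the other. In the finite case, we also obtained an exact test for membership in a cell.

What we have not settled is whether
\[
\af(w)=\gf(w)
\]
for every element of every infinite Coxeter group. This would be a complete analogue of Greene's theorem, and it would reduce the computation of the $\af$-function to finite groups. In view of Corollary~\ref{cor:a}, equality holds whenever $\af(w)$ is known to be attained on a pattern. This is so in type $\widetilde{A}$, by the work of Shi and Lusztig~\cite{LusztigA,ShiBook}. It is also so for the fully commutative elements of affine Weyl groups, where Shi~\cite{ShiFC} showed that $\af(w)$ is the largest number of commuting generators that form a factor of $w$. Finally, equality holds whenever $\gf(w)$ takes its largest possible value, by the sharp bound on the $\af$-function proved by Hu and Xue~\cite{HuXue}.

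By Lemma~\ref{lem:leading}, the equality says that the elements $g\,c_u\,g^{-1}x$ from the proof of Theorem~\ref{thm:lower}, with $W_I$ finite and $\af(u)\geq k$, account for all the leading terms of the ideal spanned by $\{c_z:\af(z)\geq k\}$. In other words, it asks that these elements form a Gr\"obner basis of that ideal. We do not know whether this is true in general.

\begin{thebibliography}{99}

\bibitem{BG} M.V.~Belolipetsky and P.E.~Gunnells, \emph{Cells in Coxeter groups I}, arXiv:1012.0489.

\bibitem{BB} S.C.~Billey and T.~Braden, \emph{Lower bounds for Kazhdan--Lusztig polynomials from patterns}, Transform. Groups \textbf{8} (2003), 321--332.

\bibitem{BP} S.C.~Billey and A.~Postnikov, \emph{Smoothness of Schubert varieties via patterns in root subsystems}, Adv. in Appl. Math. \textbf{34} (2005), 447--466.

\bibitem{ChenHu} X.~Chen and H.~Hu, \emph{Boundedness of Lusztig's $a$-function for Coxeter groups of finite rank}, Invent. Math. (2026), arXiv:2503.06432.

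\bibitem{Dyer1} M.~Dyer, \emph{Reflection subgroups of Coxeter systems}, J. Algebra \textbf{135} (1990), 57--73.

\bibitem{Dyer2} M.~Dyer, \emph{On the ``Bruhat graph'' of a Coxeter system}, Compositio Math. \textbf{78} (1991), 185--191.

\bibitem{EW} B.~Elias and G.~Williamson, \emph{The Hodge theory of Soergel bimodules}, Ann. of Math. \textbf{180} (2014), 1089--1136.

\bibitem{ErnstI} D.C.~Ernst, \emph{Diag
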